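\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ov}{\mathcal{O}}
\newcommand{\IE}{\mathrm{IE}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf A short proof of the edge law for the mean self-overlap in the deformed complex Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Add a fixed matrix of finite rank to a complex Ginibre matrix of size $N$. L.~Zhang showed that the mean eigenvector self-overlap near an edge point has a scaling limit which sees the perturbation only through one geometric multiplicity. We give a short and elementary proof of this theorem, and improve the error term from $O(N^{-1/4})$ to $O(N^{-1/2})$. The proof rests on an exact formula in terms of singular values, from which the limit follows by the normal approximation of a gamma density. The same formula also gives Zhang's two theorems on outliers.
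\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Our subject is the following random matrix model.

\begin{definition}\label{model}
Fix $\tau>0$ and $A_0\in\C^{r\times r}$, where $1\le r\le N-1$. The deformed complex Ginibre ensemble is the law of
\[
X=X_0+\sqrt{\tau/N}\,G,\qquad X_0={\rm diag}(A_0,0_{N-r}),
\]
where $G$ is an $N\times N$ matrix of independent standard complex Gaussian variables, $\E|G_{jk}|^2=1$.
\end{definition}

The eigenvalues $z_1,\dots,z_N$ of $X$ are almost surely simple. If $\vec l_i$ and $\vec r_i$ are unit left and right eigenvectors for $z_i$, the self-overlap, or squared condition number, of $z_i$ is $\Ov_{i,i}=|\vec l_i^{\,*}\vec r_i|^{-2}$. The mean self-overlap $\Ov_N(\tau,A_0,z)$ is the continuous function of $z$ such that
\begin{equation}\label{defO}
\frac1N\,\E\sum_{i=1}^N\Ov_{i,i}f(z_i)=\int_\C f(z)\,\Ov_N(\tau,A_0,z)\dd z
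\end{equation}
for all Borel functions $f\ge0$. Here ${\rm d}z$ is the area element.

For $A_0=0$ this function was introduced by Chalker and Mehlig \cite{CM}. Its edge limit can be found in \cite{WS}. The distribution of $\Ov_{i,i}$ was obtained in \cite{BD,Fy18} and shown to be universal in \cite{Os}. For the deformed model, Grela and Warcho{\l} \cite{GW} gave a formula at finite $N$ when $X_0$ is normal. Liu and Zhang \cite{LZ} described the edge eigenvalue statistics for general $A_0$ by iterated erfc integrals. Zhang \cite{Zh} then found the edge limit of $\Ov_N$ for general $A_0$, together with two outlier limits. Almost sure convergence of the overlap of a rank-one outlier was recently proved in \cite{DFT}.

To our knowledge, the only proof of the edge theorem so far is the one in \cite{Zh}. It writes the overlap as a quadratic form in a resolvent, which leads to three averages of block determinants and their derivatives. A duality formula turns these into an integral over $r+1$ complex variables. Laplace's method is then applied in a Jordan basis of $A_0$, where several families of minors have to be expanded.

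In this paper we avoid the resolvent, the duality formula and the Jordan form. When an eigenvalue and its eigenvector are taken as integration variables, the product of the overlap and the Jacobian is a single Gram determinant, whose mean takes a few lines to compute. The resulting formula involves $A_0$ only through the singular values of $A_0-z$. The geometric multiplicity of $z_0$ enters simply as the number of singular values that vanish at $z=z_0$. What remains of the asymptotic analysis is the normal approximation of one gamma density.

\subsection{Main results}
Scalars are identified with multiples of the identity matrix. For $w\in\R_+^k$ we write $|w|=w_1+\dots+w_k$. Let $m=N-r-1$, and let
\[
\gamma(s)=\frac{s^me^{-s}}{m!}\,\mathbf 1_{s>0},\qquad \varphi(s)=\frac{e^{-s^2/2}}{\sqrt{2\pi}}
\]
be the gamma and normal densities. We begin with the exact formula.

\begin{proposition}\label{formula}
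Let $z\ne0$ and $b=N|z|^2/\tau$, and let $a_1\le\dots\le a_r$ be the eigenvalues of $\frac N\tau(A_0-z)^*(A_0-z)$. Then
\begin{multline}\label{exact}
\pi\tau\,\Ov_N(\tau,A_0,z)=\int_0^\infty\!\!\int_{\R_+^r}
\frac{\gamma(b+u)\,\gamma(b-b|w|)}{\gamma(b)}\\
\times u\Big(1+\sum_{j=1}^r\frac{(b-a_j)w_j}{u+a_j}\Big)\prod_{j=1}^r(u+a_j)e^{-a_jw_j}\dd w\dd u .
\end{multline}
\end{proposition}

The edge limit is expressed by the iterated erfc integrals
\begin{equation}\label{IE}
\IE_k(x)=\frac1{k!}\int_0^\infty s^k\varphi(x+s)\dd s\quad(k=0,1,\dots),\qquad \IE_{-1}(x)=\varphi(x).
\end{equation}
The following is the main theorem of \cite{Zh} (Theorem 1.3 there), where it is stated with error $O(N^{-1/4})$.

\begin{theorem}\label{edge}
Fix $\tau$, $A_0$ and $z_0$ with $|z_0|^2=\tau$, and let $t=\dim\ker(A_0-z_0)\ge0$. Put $x=2\Re\hat z$. As $N\to\infty$, uniformly for $\hat z$ in compact subsets of $\C$,
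\begin{multline}\label{edgeeq}
N^{-\frac12}\,\Ov_N\big(\tau,A_0,z_0(1+N^{-\frac12}\hat z)\big)\\
=\sqrt{\frac2\pi}\,\frac{t!}{\tau}\,e^{x^2/2}
\Big((t+1)\,\IE_{t+1}(x)\,\IE_{t-1}(-x)+t\,\IE_t(x)\,\IE_t(-x)\Big)+O\big(N^{-\frac12}\big).
\end{multline}
\end{theorem}

Formula \eqref{exact} also yields the two outlier results \cite[Theorems 1.4 and 1.5]{Zh}. Let $R_r(z_0)$ be the upper triangular Jordan block of size $r$ with eigenvalue $z_0$, and let $\vec e_1,\dots,\vec e_r$ be the standard basis of $\C^r$.

\begin{theorem}\label{outlier}
Let $|z_0|^2>\tau$ and $\kappa=1-\tau/|z_0|^2$. The following hold as $N\to\infty$, uniformly for $\hat z$ in compact subsets of $\C$.
\begin{itemize}
\item[\rm(i)] If $A_0=PR_r(z_0)P^{-1}$, then
\[
\Ov_N\big(\tau,A_0,z_0+N^{-\frac1{2r}}\hat z\big)=\frac1{\pi\tau\kappa}
\exp\Big\{-\frac{\kappa|\hat z|^{2r}}{\tau\|P\vec e_1\|^2\|\vec e_r^{\,*}P^{-1}\|^2}\Big\}+O\big(N^{-\frac1{2r}}\big).
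\]
\item[\rm(ii)] If $A_0=z_0\mathbb I_r$, then
\[
\Ov_N\big(\tau,A_0,z_0+(N\kappa/\tau)^{-\frac12}\hat z\big)=\frac{e^{-|\hat z|^2}}{\pi\tau\kappa}
\sum_{k=0}^{r-1}(r-k)\frac{|\hat z|^{2k}}{k!}+O\big(N^{-\frac12}\big).
\]
\end{itemize}
\end{theorem}

\begin{remark}
Several ingredients of Proposition \ref{formula} are known. Taking an eigenpair as integration variable goes back to Edelman, Kostlan and Shub \cite{EKS}. It underlies the overlap computations in \cite{Fy18,Zh,Os}, and the spherical weight in \eqref{sphere} below appears in the last two. Our version is closest to the coarea argument of \cite{ABBCS} and to Fyodorov's Kac--Rice formula \cite{Fy25}, which he applies to the joint intensity of an eigenvalue and its right eigenvector in the deformed model. Identity \eqref{key} is a form of Smith's formula for the condition number \cite{Sm}. Means of non-central Wishart determinants such as \eqref{gram} are classical; see \cite[Chapter 10]{Mu} for the real case. That only singular values should matter is suggested by the link between overlaps and the area of the pseudospectrum \cite{BD,BKMS}. We quote none of these results in the proofs, and derive what we need directly.
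\end{remark}

\subsection{Structure of this paper}
In Section \ref{secedge} we deduce Theorem \ref{edge} from Proposition \ref{formula} and an estimate for the gamma density. These two are proved in Sections \ref{secformula} and \ref{secgamma}. Section \ref{secoutlier} treats the outliers and is not needed for Theorem \ref{edge}. In all estimates $N$ is large, and implied constants depend only on $\tau$, $A_0$, $z_0$ and the compact set containing $\hat z$.

\section{Proof of Theorem \ref{edge}}\label{secedge}
Let $z=z_0(1+N^{-1/2}\hat z)$, so that $b=|\sqrt N+\hat z|^2$. Put
\[
\eps=b^{-1/2}=N^{-1/2}\big(1+O(N^{-1/2})\big),\qquad \psi(s)=\eps^{-1}\gamma(b+s/\eps).
\]
We use the local central limit theorem for $\gamma$ in the following form.

\begin{proposition}\label{clt}
Uniformly in $s\in\R$, we have $\psi(s)=\varphi(x+s)+O(\eps e^{-|s|})$.
\end{proposition}

{\bf Step 1: Singular values.} Exactly $t$ of the singular values $\sigma_1\le\dots\le\sigma_r$ of $A_0-z_0$ vanish. Singular values are $1$-Lipschitz in the operator norm, so $|\sqrt{a_j}-\sqrt{N/\tau}\,\sigma_j|\le|\hat z|$. Thus $a_j=O(1)$ for $j\le t$, while $a_j$ is of exact order $N$ for $j>t$. Hence all the non-negative numbers
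\[
\delta_j=\eps a_j\quad(j\le t),\qquad \delta_j=(\eps a_j)^{-1}\quad(j>t)
\]
are $O(\eps)$. Nothing else about $A_0$ will be used.

{\bf Step 2: Rescaling.} In \eqref{exact} substitute
\[
u=\alpha/\eps,\qquad w_j=\eps y_j\quad(j\le t),\qquad w_j=y_j/a_j\quad(j>t),
\]
and set $\beta=\sum_{j\le t}y_j$ and $\tilde\beta=\beta+\sum_{j>t}\delta_jy_j$. Then $b|w|=\tilde\beta/\eps$, and we get the exact identity
\begin{equation}\label{rescaled}
\pi\tau\eps\,\Ov_N(\tau,A_0,z)=\int_0^\infty\!\!\int_{\R_+^r}
\frac{\psi(\alpha)\psi(-\tilde\beta)}{\psi(0)}\,Q\,e^{-\sum_{j\le t}\delta_jy_j}\,e^{-\sum_{j>t}y_j}\dd y\dd\alpha,
\end{equation}
where
\[
Q=\alpha\Big(1+\sum_{j\le t}\frac{(1-\eps\delta_j)y_j}{\alpha+\delta_j}
+\sum_{j>t}\frac{\delta_j(\delta_j-\eps)y_j}{1+\delta_j\alpha}\Big)
\prod_{j\le t}(\alpha+\delta_j)\prod_{j>t}(1+\delta_j\alpha).
\]
The denominators cancel, so $Q$ is a fixed polynomial in $(\alpha,y,\eps,\delta)$. It has degree at most $r+1$ in $(\alpha,y)$, and at $\delta=0$ it equals $\alpha^t(\alpha+\beta)$. With $L=1+\alpha+|y|$, it follows that
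\[
Q\,e^{-\sum_{j\le t}\delta_jy_j}=\alpha^t(\alpha+\beta)+O(\eps L^{r+2}).
\]
Since $0\le\tilde\beta-\beta=O(\eps L)$ and $\varphi'(x-s)=O(e^{-|s|})$, Proposition \ref{clt} gives
\[
\frac{\psi(\alpha)}{\psi(0)}=\frac{\varphi(x+\alpha)}{\varphi(x)}+O(\eps e^{-\alpha}),\qquad
\psi(-\tilde\beta)=\varphi(x-\beta)+O(\eps Le^{-\beta}).
\]
Replacing these three factors by their leading terms changes the integrand of \eqref{rescaled} by $O(\eps L^{r+3}e^{-\alpha-|y|})$, and hence the integral by $O(\eps)$. Each variable $y_j$ with $j>t$ then integrates to $1$, which leaves
\begin{equation}\label{limit}
\pi\tau\eps\,\Ov_N(\tau,A_0,z)=\frac1{\varphi(x)}\int_0^\infty\!\!\int_{\R_+^t}
\alpha^t(\alpha+\beta)\,\varphi(x+\alpha)\,\varphi(x-\beta)\dd y\dd\alpha+O(\eps).
\end{equation}

{\bf Step 3: Evaluation.} For $t\ge1$, the map $y\mapsto\beta$ sends Lebesgue measure on $\R_+^t$ to $\beta^{t-1}{\rm d}\beta/(t-1)!$. Therefore
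\[
\int_{\R_+^t}\varphi(x-\beta)\dd y=\IE_{t-1}(-x),\qquad
\int_{\R_+^t}\beta\,\varphi(x-\beta)\dd y=t\,\IE_t(-x).
\]
Both identities remain true for $t=0$, when there is no integration and $\beta=0$. By \eqref{IE}, the double integral in \eqref{limit} equals
\[
(t+1)!\,\IE_{t+1}(x)\,\IE_{t-1}(-x)+t!\,t\,\IE_t(x)\,\IE_t(-x).
\]
Since $1/(\pi\varphi(x))=\sqrt{2/\pi}\,e^{x^2/2}$, this proves \eqref{edgeeq}. \qed

\section{Proof of Proposition \ref{formula}}\label{secformula}
Multiplying $X$ and $z$ by $\sqrt{N/\tau}$ replaces $\tau$ by $N$ and leaves $\tau\Ov_N$, $a_j$ and $b$ unchanged. So we may assume $\tau=N$. Then $X$ has density $p(X)=\pi^{-N^2}e^{-\|X-X_0\|_2^2}$, where $\|\cdot\|_2$ is the Frobenius norm. Put $M=X_0-z$ and $H=M^*M$. The eigenvalues of $H$ are $a_1,\dots,a_r$, together with $b$ repeated $m+1$ times.

We use the change of variables formula for maps that need not be injective \cite[Section 3.3]{EG}: if $\Phi:\C^N\to\C^N$ is holomorphic and $F\ge0$ is Borel, then
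\begin{equation}\label{area}
\int_{\C^N}\sum_{\omega\in\Phi^{-1}(\vec x)}F(\omega)\dd\vec x=\int_{\C^N}F(\omega)\,|\det\Phi'(\omega)|^2\dd\omega .
\end{equation}

{\bf Step 1: Trading a column for an eigenpair.} Write $X=[\vec x,X']$ and $\mathbb I_N=[\vec e_1,K]$, separating the first column from the others. For $\xi\in\C^{N-1}$ let $v=\binom1\xi$ and $q=v/\|v\|$, and complete $q$ to a unitary matrix $[q,V]$. The square matrix $W=V^*K$ satisfies
\begin{equation}\label{detW}
|\det W|^2=\det\big(K^*(1-qq^*)K\big)=1-\|K^*q\|^2=\|v\|^{-2}.
\end{equation}
For fixed $X'$, the equation $Xv=zv$ reads
\[
\vec x=\Phi(z,\xi):=zv-X'\xi .
\]
Almost every $X$ has simple eigenvalues and shares none of them with its lower right block of size $N-1$. Indeed, the relevant discriminant and resultant are non-zero polynomials, as the cyclic shift matrix shows. For such $X$ no eigenvector has first coordinate $0$, so $\Phi^{-1}(\vec x)$ consists of exactly one point for each eigenvalue.

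Let $X=[\Phi(z,\xi),X']$ and $C=(X-z)V$. Since $(X-z)q=0$, we have $X-z=CV^*$, and hence
\begin{equation}\label{XC}
X'-zK=CW .
\end{equation}
Thus $\Phi'=[v,\,zK-X']=[v,-CW]$, and \eqref{detW} gives $|\det\Phi'|^2=|\det[q,C]|^2$.

Suppose that $z=z_i$ is a simple eigenvalue. Then the columns of $C$ span the range of $X-z$, which is the hyperplane orthogonal to $\vec l_i$. Computing the volume as base times height, we find $|\det[q,C]|^2=|\vec l_i^{\,*}q|^2\det(C^*C)\neq0$. In other words,
\begin{equation}\label{key}
\Ov_{i,i}\,|\det\Phi'|^2=\det(C^*C).
\end{equation}

Apply \eqref{area} to $F=f(z)p(X)\det(C^*C)/|\det\Phi'|^2$, with $F=0$ where $\det\Phi'=0$. The latter set is null, because $\det\Phi'$ is a monic polynomial in $z$. Integrating also over $X'$, we obtain
\[
\E\sum_{i=1}^N\Ov_{i,i}f(z_i)=\int f(z)\det(C^*C)\,p(X)\dd X'\dd\xi\dd z .
\]
For fixed $(z,\xi)$ we take $C$ as variable in place of $X'$. By \eqref{XC} and \eqref{detW}, ${\rm d}X'=\|v\|^{-2N}{\rm d}C$. Multiplying $X-X_0$ on the right by $[q,V]$ shows that $\|X-X_0\|_2^2=q^*Hq+\|C-MV\|_2^2$. Comparison with \eqref{defO} now gives
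\begin{equation}\label{sphere}
\pi\tau\,\Ov_N(\tau,A_0,z)=\int_{\C^{N-1}}e^{-q^*Hq}\;\E\det(C^*C)\;\frac{{\rm d}\xi}{\pi^{N-1}\|v\|^{2N}},
\end{equation}
where $C-MV$ is an $N\times(N-1)$ matrix of independent standard complex Gaussian variables. The right side is continuous in $z$ by dominated convergence.

{\bf Step 2: The mean Gram determinant.} Let $d_j$ be the columns of $D=MV$, and let $g_j$ be those of $C-D$. Then
\[
\det(C^*C)=\|(d_1+g_1)\wedge\dots\wedge(d_{N-1}+g_{N-1})\|^2 .
\]
Expand the wedge product, and index each term by the set $S$ of positions at which $d_j$ is chosen. The inner product of two different terms is odd in some $g_j$, so it has mean zero.

Appending an independent vector $g_j$ to a non-zero wedge product of $l$ vectors multiplies its squared norm by the squared distance from $g_j$ to their span. This squared distance has mean $N-l$. Hence the term indexed by $S$, which has $k=N-1-|S|$ Gaussian factors, has mean squared norm $(k+1)!\det(D_S^*D_S)$, where $D_S=[d_j]_{j\in S}$. Writing $(k+1)!=\int_0^\infty u^{k+1}e^{-u}{\rm d}u$ and summing over these principal minors of $D^*D=V^*HV$, we get
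\begin{equation}\label{gram}
\E\det(C^*C)=\int_0^\infty ue^{-u}\det(u+V^*HV)\dd u
=\int_0^\infty ue^{-u}\det(u+H)\;q^*(u+H)^{-1}q\dd u .
\end{equation}
The last equality is Cramer's rule in the basis $[q,V]$.

{\bf Step 3: Integration over the eigenvector.} Let $\zeta$ be a standard complex Gaussian vector in $\C^N$. The density of $\xi=(\zeta_2/\zeta_1,\dots,\zeta_N/\zeta_1)$ is
\[
\pi^{-N}\int_\C|\zeta_1|^{2N-2}e^{-|\zeta_1|^2\|v\|^2}\dd\zeta_1=\frac{(N-1)!}{\pi^{N-1}\|v\|^{2N}} .
\]
The integrand of \eqref{sphere} does not depend on the phase of $q$. So \eqref{sphere} is $1/(N-1)!$ times an average over $q=\zeta/\|\zeta\|$.

In an orthonormal eigenbasis of $H$, the squared moduli of the coordinates of $q$ are $N$ independent standard exponential variables divided by their sum. They are therefore uniformly distributed on the simplex. Those belonging to $a_1,\dots,a_r$, say $w_1,\dots,w_r$, have joint density $\frac{(N-1)!}{m!}(1-|w|)^m$ on $\{w\in\R_+^r:|w|<1\}$. In these variables
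\begin{align*}
q^*Hq&=b-b|w|+\sum_{j=1}^ra_jw_j,\\
\det(u+H)\;q^*(u+H)^{-1}q&=(u+b)^m\Big(1+\sum_{j=1}^r\frac{(b-a_j)w_j}{u+a_j}\Big)\prod_{j=1}^r(u+a_j).
\end{align*}
Insert these into \eqref{sphere} and \eqref{gram}. Since
\[
\frac{(u+b)^m(1-|w|)^m}{m!}\,e^{-u-b+b|w|}\,\mathbf 1_{|w|<1}=\frac{\gamma(b+u)\,\gamma(b-b|w|)}{\gamma(b)},
\]
the result is \eqref{exact}. \qed

\section{Proof of Theorem \ref{outlier}}\label{secoutlier}
Put $(t,\eta)=(1,N^{-1/(2r)})$ in case (i) and $(t,\eta)=(r,N^{-1/2})$ in case (ii). Then $z-z_0=O(\eta)$ and $m/b=1-\kappa+O(\eta)$.

{\bf Step 1: Singular values.} In both cases $a_1=\dots=a_t=:a$, and $a_j$ is of exact order $N$ for $j>t$, as in Section \ref{secedge}. In case (ii), $\kappa a=|\hat z|^2$. In case (i), for $z\ne z_0$,
\[
(z-z_0)^r(z-A_0)^{-1}=\sum_{k=0}^{r-1}(z-z_0)^{r-1-k}PR_r(0)^kP^{-1}=P\vec e_1\vec e_r^{\,*}P^{-1}+O(\eta).
\]
Taking operator norms gives
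\[
a=\frac N\tau\,\|(z-A_0)^{-1}\|^{-2}=\frac{|\hat z|^{2r}}{\tau\|P\vec e_1\|^2\|\vec e_r^{\,*}P^{-1}\|^2}+O(\eta).
\]
The final expression is also valid at $z=z_0$, where $a=0$.

{\bf Step 2: The integral.} The integrand of \eqref{exact} depends on $w_1,\dots,w_t$ only through their sum $s$, whose volume element is $s^{t-1}{\rm d}s/(t-1)!$. Take $Z=b-b|w|$ and $y_j=a_jw_j$ $(j>t)$ as new variables. We regard them as independent random variables with densities $\gamma$ and $e^{-y_j}$. Then $s=1-Z/b-\sum_{j>t}y_j/a_j\le1$, and
\[
\pi\tau\,\Ov_N(\tau,A_0,z)=\int_0^\infty\Big(1+\frac ub\Big)^me^{-u}\,\frac{u(u+a)^{t-1}}{(t-1)!}\;
\E\big[\mathbf 1_{s>0}\,s^{t-1}e^{-as}\,T\big]\dd u,
\]
where
\[
T=\Big(\Big(1-\frac ab\Big)s+\frac{u+a}b+\sum_{j>t}\frac{(1-a_j/b)(u+a)y_j}{a_j(u+a_j)}\Big)\prod_{j>t}\Big(1+\frac u{a_j}\Big).
\]
For $s>0$ we have $T=s+O\big(N^{-1}(1+u)^r(1+|y|)\big)$. Since $Z$ has mean and variance $m+1$, we also have $\E|s-\kappa|=O(\eta)$. The function $\mathbf 1_{s>0}s^te^{-as}$ is Lipschitz on $(-\infty,1]$, so the expectation above equals $\kappa^te^{-\kappa a}+O(\eta(1+u)^r)$.

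Next, $m\log(1+u/b)-u$ and $-\kappa u$ are both at most $-\kappa u/2$, and they differ by $O(\eta(1+u)^2)$. Hence $(1+u/b)^me^{-u}=e^{-\kappa u}+O(\eta(1+u)^2e^{-\kappa u/2})$. Altogether,
\begin{align*}
\pi\tau\,\Ov_N(\tau,A_0,z)&=\frac{\kappa^te^{-\kappa a}}{(t-1)!}\int_0^\infty u(u+a)^{t-1}e^{-\kappa u}\dd u+O(\eta)\\
&=\frac{e^{-\kappa a}}{\kappa}\sum_{k=0}^{t-1}(t-k)\frac{(\kappa a)^k}{k!}+O(\eta).
\end{align*}
Inserting the values of $a$ from Step 1 proves (i) and (ii). \qed

\section{Proof of Proposition \ref{clt}}\label{secgamma}
From $b=N+x\sqrt N+|\hat z|^2$ and $\sqrt b=\sqrt N+O(1)$ we get $m=\eps^{-2}-x\eps^{-1}+O(1)$. We compare
\[
h(s)=\frac{\psi(s)}{\psi(0)}=(1+\eps s)_+^m\,e^{-s/\eps}\qquad\text{with}\qquad
h_0(s)=\frac{\varphi(x+s)}{\varphi(x)}=e^{-xs-s^2/2}.
\]
For $|s|\le s_0:=\eps^{-1/3}$, Taylor's formula gives $\log h(s)=\log h_0(s)+O(\eps(1+|s|^3))$. This error is bounded, so
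\begin{equation}\label{hh}
h(s)-h_0(s)=O\big(\eps e^{-|s|}\big)
\end{equation}
in this range. Both $h$ and $h_0$ are log-concave and equal to $1$ at $0$. By the same expansion, both are at most $e^{-2s_0}$ at $\pm s_0$. For $|s|>s_0$ they are therefore at most $e^{-2|s|}\le e^{-s_0}e^{-|s|}$, so \eqref{hh} holds on all of $\R$.

Since $\psi$ and $\varphi$ are probability densities, integrating \eqref{hh} gives $1/\psi(0)=1/\varphi(x)+O(\eps)$. Multiplying \eqref{hh} by $\psi(0)=\varphi(x)+O(\eps)$ completes the proof. \qed

\end{document}
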